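\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\mg}{\mathbf{g}}
\newcommand{\oN}{\mathsf{N}}
\newcommand{\oM}{\mathsf{M}}
\newcommand{\oO}{\mathsf{O}}
\newcommand{\fmin}{f_{\min}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\tr}{tr}

\title[Convergence rates for successive convex relaxations]{Optimal convergence rates for successive convex relaxations of quadratic programs}
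\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kojima and Tun\c{c}el extended the Lov\'asz--Schrijver procedure from binary programs to compact sets defined by quadratic inequalities, and showed that it converges to the convex hull. Upper bounds on the number of rounds were given by Kojima and Takeda in 2001, but the true order of convergence has remained open. In this paper, we determine it. For quadratic programs over a polytope whose active constraints have independent gradients at the minimizers, the error after $k$ rounds is $O(k^{-2/3})$, already for the linear version of the procedure. An explicit instance in five variables has error $\Omega(k^{-2/3})$, even for the semidefinite version. If only a linear error bound is assumed, and infinitely many constraints are allowed, the optimal rate is $k^{-1/2}$. For the spherical variant of the method it is $k^{-1}$ in both settings. Without any regularity, the worst-case number of rounds needed for a constraint tolerance $\delta$ is $\Theta(\delta^{-2}\log(1/\delta))$, and $\Theta(\delta^{-1}\log(1/\delta))$ for the spherical variant.
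\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C_0\subseteq\R^n$ be a compact convex set with more than one point, and let $\mg$ be a finite or infinite family of polynomials of degree at most two. They define the set
\[
S=\{\x\in C_0 : g(\x)\ge 0 \text{ for all } g\in\mg\},
\]
which we assume to be nonempty. We wish to compute the minimum $\fmin$ of an affine function $f$ on $S$, or equivalently on $\conv S$. This covers binary programming and, after adding variables, polynomial optimization over a box.

Outer approximations of $\conv S$ are obtained by linearization. A \emph{pseudo-expectation} is a linear functional $E$ on $\R[\x]_{\le2}$ with $E(1)=1$. It has a mean $\x=(E(x_i))_i$ and a covariance matrix $Y=(E(x_ix_j)-E(x_i)E(x_j))_{i,j}$. Writing $Q_q$ for half the Hessian of $q\in\R[\x]_{\le 2}$, we have:
\begin{equation}\label{eq:E}
E(q)=q(\x)+\langle Q_q,Y\rangle .
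\end{equation}
For $\mathcal P\subseteq\R[\x]_{\le2}$, let $\mathcal R(\mathcal P)$ be the set of all $\x\in C_0$ that are the mean of a pseudo-expectation which is nonnegative on $\mg\cup\mathcal P$. We call such a pseudo-expectation a \emph{witness} for $\x$.

Suppose that a compact convex set $C$ with $S\subseteq C\subseteq C_0$ is already known. We can then improve it by letting $\mathcal P$ consist of polynomials that are nonnegative on $C$. Let $\mathcal L(C)$ be the set of affine functions nonnegative on $C$, let $\Sigma$ be the set of squares of affine functions, and let $\prod_i[\underline x_i,\overline x_i]$ be the smallest box containing $C_0$. We set:
\begin{align*}
\oN(C)&=\mathcal R\big(\{(x_i-\underline x_i)\ell,\ (\overline x_i-x_i)\ell : 1\le i\le n,\ \ell\in\mathcal L(C)\}\big),\\
\oN_+(C)&=\mathcal R\big(\Sigma\cup\{\ell_1\ell_2:\ell_1,\ell_2\in\mathcal L(C)\}\big),\\
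\oM(C)&=\mathcal R\big(\Sigma\cup\{q : q\ge0\text{ on }C,\ Q_q=-mI \text{ for some } m\ge0\}\big),\\
\oM_+(C)&=\mathcal R\big(\{q : q\ge0\text{ on }C\}\big).
\end{align*}
The operator $\oN$ is the linear operator of Lov\'asz and Schrijver~\cite{LS}, with $\mg$ in place of the equations $x_i^2=x_i$. The operator $\oN_+$ adds the condition $Y\succeq0$ and all products of two valid linear inequalities. We refer to $\oN$ and $\oN_+$ as the \emph{rank-two} operators. The \emph{spherical} operator $\oM$ uses the balls containing $C$, and $\oM_+$ uses every valid quadratic inequality. All four are monotone in $C$, and
\begin{equation}\label{eq:nested}
\conv S\subseteq\oM_+(C)\subseteq\oN_+(C)\subseteq\oN(C)\subseteq C,\qquad \oM_+(C)\subseteq\oM(C)\subseteq C.
\end{equation}
Iterating them gives the \emph{successive convex relaxation methods} of Kojima and Tun\c{c}el.

\begin{theorem}[Kojima \& Tun\c{c}el~\cite{KT1,KT2}]\label{thm:KT}
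For $\oO\in\{\oN,\oN_+,\oM,\oM_+\}$, we have $\bigcap_{k}\oO^k(C_0)=\conv S$.
\end{theorem}

For binary programs, $\oN$ reaches the convex hull after $n$ rounds~\cite{LS}. With continuous variables the process need not terminate, and one is led to ask how fast the error
\[
\err_k(\oO):=\fmin-\min_{\x\in\oO^k(C_0)}f(\x)
\]
tends to zero. Kojima and Takeda~\cite{KTa} proved upper bounds on the number of rounds needed for a given accuracy. To our knowledge, no matching lower bounds have been found since, and the order of convergence is not known for any of the four operators.

\subsection{Our contributions}
We determine the worst-case order of convergence of all four operators. Our main results concern instances that satisfy the linear independence constraint qualification.

\begin{definition}\label{def:reg}
Let $\mg$ be finite and let $C_0$ be a polytope, given by finitely many affine inequalities. The instance is \emph{regular} at $\z\in S$ if the constraints that vanish at $\z$, including those of $C_0$, have linearly independent gradients at $\z$. A pair of constraints $\pm g$ is regarded as an equation and counted once.
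\end{definition}

\begin{theorem}[Upper error bound]\label{thm:upper}
Assume that the instance is regular at every minimizer of $f$ on $S$. Then:
\[
\err_k(\oN)=O(k^{-2/3}),\qquad \err_k(\oM)=O(k^{-1}).
\]
If it is regular at every point of $S$, then the same bounds hold for the Hausdorff distances from $\oN^k(C_0)$ and $\oM^k(C_0)$ to $\conv S$.
\end{theorem}

We assume neither strict complementarity nor a second-order condition, and there may be infinitely many minimizers. The implied constants depend on the instance.

\begin{theorem}[Lower error bound]\label{thm:lower}
There is an instance with $C_0=[-1,1]^5$, regular at every point of $S$, such that for all $k\ge1$:
\[
\err_k(\oN_+)\ge\frac{1}{1000\,k^{2/3}},\qquad \err_k(\oM_+)\ge\frac1{k+1}.
\]
\end{theorem}

By~\eqref{eq:nested}, the optimal exponent on regular instances is thus $2/3$ for every method between $\oN_+$ and $\oN$, and it is $1$ for every method between $\oM_+$ and $\oM$. In particular, semidefiniteness does not improve the worst-case exponent of the Lov\'asz--Schrijver procedure, but ball inequalities do. We also obtain tight bounds without regularity, see Theorems~\ref{thm:general} and~\ref{thm:EB}.

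\medskip\noindent\textbf{Outline.}
Section~\ref{sec:related} reviews earlier work, and states the remaining results and the instance of Theorem~\ref{thm:lower}. Section~\ref{sec:prelim} describes the effect of a single round. The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:discussion} lists some open questions. The proofs do not rely on results from the cited works.

\section{Related works and applications}\label{sec:related}

General bounds are expressed through a few parameters of the instance. Let $D$ be the diameter of $C_0$. We assume throughout that there are constants $\nu,\Lambda>0$ such that every $g\in\mg$ is $\Lambda$-Lipschitz on $C_0$ and satisfies $\sum_{i=1}^n\|Q_g\ee_i\|\le\nu$. This is automatic for finite $\mg$. The \emph{violation} of a point and the \emph{relaxed feasible set} are:
\[
v(\x)=\sup_{g\in\mg}\max\{0,-g(\x)\},\qquad S_\delta=\{\x\in C_0:v(\x)\le\delta\}.
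\]

\subsection{General complexity bounds}
Kojima \& Takeda~\cite{KTa} bound the number of rounds in terms of the required accuracy, the diameters of $C_0$ and $S$, and constants measuring the Lipschitz continuity, nonlinearity and nonconvexity of $\mg$. Their analysis allows infinitely many constraints. Tun\c{c}el \& Xu~\cite{TX} extend it to the discretized methods of~\cite{KT2}, losing a factor of four.

The next two theorems show exactly what an analysis in these parameters can achieve. Their first parts are estimates of the same kind as those of~\cite{KTa}, and also rest on shrinking enclosing balls. We include short proofs and claim no priority for them. The second parts are new.

\begin{theorem}\label{thm:general}
\begin{enumerate}[label=(\roman*)]
\item Let $0<\delta\le\Lambda D$. Then:
\begin{align*}
\oN^k(C_0)&\subseteq\conv S_\delta\quad\text{for}\quad k\ge 8\Big(\frac{\nu D^2}{\delta}\Big)^2\log\frac{8\Lambda D}{\delta},\\
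\oM^k(C_0)&\subseteq\conv S_\delta\quad\text{for}\quad k\ge 4\,\frac{\nu D^2}{\delta}\log\frac{8\Lambda D}{\delta}.
\end{align*}
\item For each $0<\delta\le1/64$, there is an instance with $n=2$, $D\le3$, $\nu=1$ and $\Lambda=4$ for which:
\begin{align*}
\oN_+^k(C_0)\subseteq\conv S_\delta&\implies k\ge\frac{\log(1/\delta)}{2048\,\delta^2},\\
\oM_+^k(C_0)\subseteq\conv S_\delta&\implies k\ge\frac{\log(1/\delta)}{16\,\delta}.
\end{align*}
\end{enumerate}
\end{theorem}

To pass from violations to objective values, one uses an \emph{error bound}:
\begin{equation}\label{eq:EB}
\fmin-f(\x)\le\Gamma\, v(\x)^{1/L}\qquad(\x\in C_0),
\end{equation}
with constants $\Gamma>0$ and $L\ge1$. By the {\L}ojasiewicz inequality, such a bound exists whenever $\mg$ is finite and $C_0$ is semialgebraic. Regular instances have $L=1$, see Lemma~\ref{lem:EB}.

\begin{theorem}\label{thm:EB}
\begin{enumerate}[label=(\roman*)]
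\item If~\eqref{eq:EB} holds, then $\err_k(\oN)=O(k^{-1/(2L)})$ and $\err_k(\oM)=O(k^{-1/L})$.
\item There is an instance with $C_0=[-1,1]^2$ and infinite $\mg$ which satisfies~\eqref{eq:EB} with $\Gamma=L=1$, and for which $\err_k(\oN_+)\ge 1/(50\sqrt k)$ for all $k\ge1$.
\end{enumerate}
\end{theorem}

It follows that no estimate in the parameters of~\cite{KTa} can give a rate better than $k^{-1/2}$ for the rank-two operators, even when combined with a linear error bound. Theorem~\ref{thm:upper} goes past this barrier.

\subsection{Lower error bounds}
Finite convergence of successive semidefinite relaxations is investigated in~\cite{KT3}. Our lower bounds quantify its failure. The instance of Theorem~\ref{thm:lower} has variables $(b_1,b_2,w_1,w_2,y)\in[-1,1]^5$ and objective $f=-y$. With the abbreviation $\rho=4(b_1^2+b_2^2)$, its constraints are:
\begin{equation}\label{eq:instance}
\begin{aligned}
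2(b_1^2-b_2^2)-b_1&=0, &\qquad w_1+2\rho&\ge0, &\qquad \rho-y-\tfrac12w_1w_2&\ge0,\\
4b_1b_2+b_2&=0, & w_2+2\rho&\ge0, & 1-\rho-y&\ge0.
\end{aligned}
\end{equation}
At $b_1=b_2=0$, one has to deduce $w_1w_2\ge0$ from $w_1,w_2\ge0$. A product of two constraints meeting at a corner is also the hard polynomial in the degree lower bound of Baldi \& Slot~\cite{BS} for Putinar's Positivstellensatz. The variables $b_1,b_2$ serve to surround this corner by other minimizers.

\subsection{Games and curvature flows}
We will see that a point which survives a round of $\oN$ is the midpoint of a chord of the previous set. Chords of a fixed length appear in Spencer's balancing game~\cite{Sp}, which Kohn \& Serfaty~\cite{KS} related to motion by curvature. Versions with an obstacle are studied in~\cite{Mi,GMRR}, where they are used to recover convex hulls, and a martingale version is studied in~\cite{LR}. The squared distance to a point is the standard potential function in these games. In our setting the length of the chord varies, and its direction is restricted by the constraints. The exponent $2/3$ comes from a potential that takes the direction into account.

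\subsection{Applications to polynomial optimization}
Consider the minimization of a polynomial over $\{\x\in[-1,1]^n:q_1(\x)\ge0,\dots,q_m(\x)\ge0\}$, where all data have degree at most $d$. For each monomial $\x^\alpha$ with $2\le|\alpha|\le d$, introduce a variable $z_\alpha\in[-2,2]$ and one equation $z_\alpha=x_iz_{\alpha-\ee_i}$, where $\alpha_i>0$ and $z_{\ee_j}:=x_j$. The objective and the $q_j$ then become affine. The new equations define a graph over $\x$ and have independent gradients, and the bounds on $z_\alpha$ are never active. Independence of the active gradients is therefore preserved, and Theorem~\ref{thm:upper} gives the following.

\begin{corollary}
Suppose that the active constraints of a feasible polynomial optimization problem in $[-1,1]^n$ have independent gradients at every minimizer. Then its quadratic reformulation satisfies $\err_k(\oN)=O(k^{-2/3})$ and $\err_k(\oM)=O(k^{-1})$.
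\end{corollary}

For comparison, the optimal rate $k^{-4}$ has recently been announced for level $k$ of the moment-SOS hierarchy~\cite{La}, for Archimedean constraints that are regular at every feasible point~\cite{Opt}. That hierarchy uses moments of growing degree, while the methods considered here never go beyond degree two.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
We use the following conventions:
\begin{itemize}
\item $\|\cdot\|$ is the Euclidean norm, and $\ee_1,\dots,\ee_n$ is the standard basis;
\item $\x_0$ is a fixed point of $C_0$, and $\Phi_0(\x)=\|\x-\x_0\|^2$, so that $0\le\Phi_0\le D^2$ on $C_0$;
\item $\Delta_\uu\Phi(\x)=\frac12\big(\Phi(\x+\uu)+\Phi(\x-\uu)\big)-\Phi(\x)$, so that $\Delta_\uu\Phi_0(\x)=\|\uu\|^2$;
\item $\uu_i=Y\ee_i/D$ denotes the $i$-th scaled column of a covariance matrix $Y$;
\item $\ell^+=\max\{\ell,0\}$.
\end{itemize}

\subsection{A single round}
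The first part of the next lemma is the continuous form of the description of $\oN$ by the columns of a matrix in~\cite{LS}.

\begin{lemma}\label{lem:round}
Let $C$ be compact and convex, with $S\subseteq C\subseteq C_0$.
\begin{enumerate}[label=(\roman*)]
\item If $Y$ is the covariance of a witness for $\x\in\oN(C)$, then $\x\pm\uu_i\in C$ for all $i$, and $v(\x)\le\nu D\max_i\|\uu_i\|$.
\item If $Y$ is the covariance of a witness for $\x\in\oM(C)$, then $\x\in C$, $Y\succeq0$, $\tr Y\le D^2$ and $v(\x)\le\nu\tr Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\ell\in\mathcal L(C)$. By~\eqref{eq:E}, the conditions defining $\oN(C)$ read:
\[
(x_i-\underline x_i)\ell(\x)+\nabla\ell^\top Y\ee_i\ge0,\qquad(\overline x_i-x_i)\ell(\x)-\nabla\ell^\top Y\ee_i\ge0 .
\]
Adding them for an index with $\underline x_i<\overline x_i$ gives $\ell(\x)\ge0$. As $\x\in C_0$, we then get $|\nabla\ell^\top Y\ee_i|\le D\ell(\x)$ for all $i$. Thus $\ell(\x\pm\uu_i)\ge0$ for every $\ell\in\mathcal L(C)$, which means that $\x\pm\uu_i\in C$. Finally, each $g\in\mg$ satisfies $-g(\x)\le\langle Q_g,Y\rangle\le\sum_i\|Q_g\ee_i\|\,\|Y\ee_i\|$.

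(ii) The first three claims follow by applying the witness to $\mathcal L(C)$, to $\Sigma$ and to $D^2-\Phi_0$. For the last one, the eigenvalues of $Q_g$ are at most $\nu$, and so $-g(\x)\le\langle Q_g,Y\rangle\le\nu\tr Y$.
\end{proof}

The lemma proves the inclusions $\oN(C),\oM(C)\subseteq C$ in~\eqref{eq:nested}; the others are immediate from the definitions. It also shows that the witnesses form a compact convex set, so that all iterates are compact and convex.

\subsection{Contraction}
To bound an affine function $\ell$ on the iterates, we enclose them in sets described by the single inequality $\ell\le m\,(2A-\Phi)$, and follow the best value of $m$. For $\Phi=\Phi_0$ and $m>0$, these sets are balls.

\begin{lemma}\label{lem:contract}
Let $\ell$ be affine, let $A,\gamma>0$, and let $\Phi:C_0\to[0,A]$. Assume that one of the following holds for all $k$:
\begin{enumerate}[label=(\alph*)]
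\item $C_k=\oN^k(C_0)$, and for each $\x\in C_{k+1}$ with $\ell(\x)>0$ there is a vector $\uu$ with $\x\pm\uu\in C_k$ and $\Delta_\uu\Phi(\x)\ge\gamma$;
\item $C_k=\oM^k(C_0)$, $\Phi=\Phi_0$, and each $\x\in C_{k+1}$ with $\ell(\x)>0$ has a witness with $\tr Y\ge\gamma$.
\end{enumerate}
Then for all $j,k\ge0$:
\[
\max_{C_{k+j}}\ell\le 2\,e^{-j\gamma/(2A)}\max_{C_k}\ell^+ .
\]
\end{lemma}
\begin{proof}
Put $W=2A-\Phi$, which takes values in $[A,2A]$, and $m_k=\sup_{C_k}\ell^+/W$. Then $m_kW-\ell\ge0$ on $C_k$. Let $\x\in C_{k+1}$ with $\ell(\x)>0$. In case (a) we average this inequality over $\x\pm\uu$, and in case (b) we apply the witness to it. Both give:
\[
\ell(\x)\le m_k\big(W(\x)-\gamma\big)\le m_k\Big(1-\frac{\gamma}{2A}\Big)W(\x).
\]
Hence $m_{k+1}\le e^{-\gamma/(2A)}m_k$. It remains to note that $\max_{C_{k+j}}\ell\le2A\,m_{k+j}$ and $A\,m_k\le\max_{C_k}\ell^+$.
\end{proof}

\begin{lemma}\label{lem:rate}
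Let $\oO\in\{\oN,\oM\}$ and $A,c,\alpha,\eps_0>0$. Assume that for each $\eps\in(0,\eps_0]$, the hypothesis of Lemma~\ref{lem:contract} holds with $\ell=\fmin-f-\eps$, $\gamma=c\eps^\alpha$ and some $\Phi:C_0\to[0,A]$, which may depend on $\eps$. Then $\err_k(\oO)=O(k^{-1/\alpha})$. The constant depends only on $A,c,\alpha,\eps_0$ and an upper bound for $\err_0(\oO)$.
\end{lemma}
\begin{proof}
Write $\err_k=\err_k(\oO)$. Lemma~\ref{lem:contract} gives:
\[
\err_{k+j}\le\eps+2\,e^{-jc\eps^\alpha/(2A)}\err_k .
\]
Taking $\eps=\eps_0$, we find $k_0$ with $\err_{k_0}\le4\eps_0$. Moreover, if $\err_k\le4\eps$, then $\err_{k+j}\le2\eps$ for $j=\lceil(2A/c)\,\eps^{-\alpha}\log8\rceil$. We apply this with $\eps=\eps_0,\eps_0/2,\eps_0/4,\dots$ and sum the geometric series. The error is then at most $4\eps_02^{-i}$ after $O(2^{i\alpha})$ rounds. Since $\err_k$ is nonincreasing, the claim follows.
\end{proof}

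\section{Proof of the upper error bound}\label{sec:upper}

We begin with the general estimates, for which the potential $\Phi_0$ suffices. By Lemma~\ref{lem:round}, if $v\ge v_0>0$ on $\{\x\in C_0:\ell(\x)>0\}$, then Lemma~\ref{lem:contract} applies with $\Phi=\Phi_0$, $A=D^2$ and
\begin{equation}\label{eq:gamma}
\gamma=\Big(\frac{v_0}{\nu D}\Big)^2\ \text{ for }\oN,\qquad\gamma=\frac{v_0}{\nu}\ \text{ for }\oM.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:EB}(i)]
For $\ell=\fmin-f-\eps$, we may take $v_0=(\eps/\Gamma)^L$. Now use Lemma~\ref{lem:rate} with $\alpha=2L$ for $\oN$, and with $\alpha=L$ for $\oM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
The set $\conv S_\delta$ is compact. So it suffices to show that an affine function $\ell_0$ which is nonpositive on $S_\delta$ is nonpositive on the $k$-th iterate $C_k$. Let $\x^*$ maximize $\ell_0$ on $C_0$. We may assume that $m:=\ell_0(\x^*)>0$. Put $\theta=\delta/(2\Lambda D)\le1/2$.

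If $\z\in S_{\delta/2}$, then $(1-\theta)\z+\theta\x^*\in S_\delta$, and hence $\ell_0(\z)\le-\theta m$. Therefore~\eqref{eq:gamma} applies to $\ell=\ell_0+\theta m$ with $v_0=\delta/2$. As $\ell\le2m$ on $C_0$, we get $\max_{C_k}\ell\le4m\,e^{-k\gamma/(2D^2)}$. This is at most $\theta m$ when $k\ge(2D^2/\gamma)\log(4/\theta)$, which is the stated bound.
\end{proof}

\subsection{Overview of the proof}
On a regular instance, a point of $\oN(C)$ with error $\eps$ is the midpoint of a chord of length $\Omega(\eps)$. Along such a chord, $\Phi_0$ may gain as little as $\eps^2$. For Theorem~\ref{thm:upper}, we need a bounded potential that gains $\eps^{3/2}$. Chords of length at least $\eps^{3/4}$ cause no difficulty, so we may assume that the covariance of the witness is small. There are then three steps.

\medskip\noindent\textbf{a. Rounding the witness.} Near a minimizer, we complete the active constraints to a system of coordinates $s_1,\dots,s_n$. The point with coordinates $E(s_1),\dots,E(s_n)$ is feasible. Comparing its objective value with that of the mean shows that a certain linear function $a$ of the covariance is at least $\eps/2$.

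\medskip\noindent\textbf{b. Finding a thin direction.} Let $\lambda_j$ be the Lagrange multiplier of $s_j$, viewed as a function of the point. We show that for some $j$, each of $s_j$ and $\lambda_j$ has derivative $\Omega(a)$ along one of the chords. On the other hand, approximate complementarity forces one of these two functions to be $O(\sqrt a)$.

\medskip\noindent\textbf{c. Bending the potential.} We add to $\Phi_0$ smoothed absolute values of all $s_j$ and $\lambda_j$. These terms are bounded, and they have large curvature where step b places the chord.

\subsection{Proof of Theorem~\ref{thm:upper}}
We normalize $\fmin=0$. Let $Z$ be the set of minimizers of $f$ on $S$.

Fix $\z\in Z$. Let $s_1,\dots,s_p$ be the constraints active at $\z$, with one representative for each equation. Choose affine functions $s_{p+1},\dots,s_n$ such that $s=(s_1,\dots,s_n)$ has an invertible Jacobian at $\z$. Take an open ball $V$ around $\z$ such that $s$ is a diffeomorphism on a neighborhood of $\overline V$ and the inactive constraints are positive on $V$. A point of $V$ then lies in $S$ if and only if its coordinates $s_1,\dots,s_p$ are nonnegative, and zero in the case of equations. Let $U$ be the concentric open ball of half the radius. There is a $\zeta>0$ such that $s(V)$ contains the ball of radius $\zeta$ around $s(\x)$ for every $\x\in U$.

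Near $\overline V$, write $f=F\circ s$ with $F$ smooth, and set $\lambda_j=(\partial_jF)\circ s$. Then $\nabla f=\sum_j\lambda_j\nabla s_j$. The left side is constant, so differentiating and pairing with a symmetric matrix $Y$ yields:
\begin{equation}\label{eq:key}
2\sum_{j=1}^n\lambda_j\,\langle Q_{s_j},Y\rangle=-\sum_{j=1}^n\nabla\lambda_j^\top\,Y\,\nabla s_j .
\end{equation}

We cover $Z$ by finitely many of the balls $U$, which we call \emph{charts}. There is a $v_1>0$ such that:
\begin{equation}\label{eq:cover}
\x\in C_0,\quad f(\x)\le0,\quad v(\x)\le v_1\quad\implies\quad\x\text{ lies in a chart.}
\end{equation}
Otherwise, a sequence of counterexamples with $v\to0$ would accumulate at a point of $Z$ outside all charts.

In the rest of this section, $c$ and $C$ denote positive constants that depend only on the instance and the charts. They may change from line to line.

\begin{lemma}\label{lem:EB}
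The error bound~\eqref{eq:EB} holds with $L=1$.
\end{lemma}
\begin{proof}
Since $f$ is bounded on $C_0$, it suffices to consider $\x\in C_0$ with $f(\x)\le0$ and $v(\x)$ small. By~\eqref{eq:cover}, such an $\x$ lies in a chart. Replace by zero those of $s_1(\x),\dots,s_p(\x)$ that violate their constraint. This moves $s(\x)$ by at most $\sqrt n\,v(\x)$ and gives the coordinates of a point of $S$. Hence $0\le f(\x)+Cv(\x)$.
\end{proof}

The next lemma carries out steps a and b.

\begin{lemma}\label{lem:thin}
The following holds for all sufficiently small $\eps>0$. Let $E$ be a pseudo-expectation that is nonnegative on $\mg$, with mean $\x\in C_0$ and covariance $Y$. Assume that $f(\x)\le-\eps$ and $\max_i\|\uu_i\|\le\eps^{3/4}$. Then $\x$ lies in a chart, and there are a number $a\in[\eps/2,1]$, an index $i$ and a function $\chi\in\{s_1,\dots,s_n,\lambda_1,\dots,\lambda_n\}$ of this chart with:
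\[
|\chi(\x)|\le C\sqrt a,\qquad|\nabla\chi(\x)^\top\uu_i|\ge ca .
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:E}, we have $v(\x)\le\nu D\eps^{3/4}$. So $\x$ lies in a chart by~\eqref{eq:cover}. Each $s_j$ has degree at most two, and $E(s_j)-s_j(\x)=\langle Q_{s_j},Y\rangle=O(\eps^{3/4})$. For small $\eps$, there is thus a point $\x'\in V$ with:
\[
s_j(\x')=E(s_j)\quad(1\le j\le n),\qquad\|\x'-\x\|\le C\eps^{3/4}.
\]
The functional $E$ is nonnegative on $\mg$, and also on the affine constraints of $C_0$ because $\x\in C_0$. Therefore $\x'\in S$, and $f(\x')\ge0$.

Set $a=\sum_j\lambda_j(\x)\langle Q_{s_j},Y\rangle$. Taylor's theorem for $F$ at $s(\x)$ gives, for small $\eps$:
\[
|f(\x')-f(\x)-a|\le C\eps^{3/2}\le\eps/2 .
\]
Together with $f(\x')\ge0$ and $f(\x)\le-\eps$, this shows:
\begin{equation}\label{eq:a}
\eps/2\le a\le C\eps^{3/4},\qquad 0\le f(\x')\le a .
\end{equation}
For small $\eps$, we then have $a\le1$ and $\eps^{3/4}\le\sqrt a$. In particular, $\|\x'-\x\|\le C\sqrt a$.

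We claim that for every $j$:
\begin{equation}\label{eq:compl}
\min\{|s_j(\x)|,|\lambda_j(\x)|\}\le C\sqrt a .
\end{equation}
Since $s_j$ and $\lambda_j$ are Lipschitz on $V$, it is enough to prove this at $\x'$. If $|s_j(\x')|\le\sqrt a$, we are done. Otherwise, either $j>p$, or $s_j$ is an inequality constraint with $s_j(\x')>\sqrt a$. In both cases, for small $\eps$, the two vectors $s(\x')\pm\sqrt a\,\ee_j$ are the coordinates of points of $S\cap V$. So $F$ is nonnegative at both of them. As in Glaeser's inequality~\cite{Gl}, Taylor's theorem now gives:
\[
0\le f(\x')-\sqrt a\,|\lambda_j(\x')|+Ca .
\]
By~\eqref{eq:a}, we get $|\lambda_j(\x')|\le C\sqrt a$. This proves~\eqref{eq:compl}.

By~\eqref{eq:key}, there is an index $j$ with $|\nabla\lambda_j(\x)^\top Y\nabla s_j(\x)|\ge2a/n$. The two gradients are bounded and $Y$ is symmetric, so:
\[
\|Y\nabla s_j(\x)\|\ge ca\qquad\text{and}\qquad\|Y\nabla\lambda_j(\x)\|\ge ca .
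\]
Let $\chi\in\{s_j,\lambda_j\}$ attain the minimum in~\eqref{eq:compl}. The entries of $Y\nabla\chi(\x)$ are the numbers $D\,\nabla\chi(\x)^\top\uu_i$, and we take $i$ to be the index of one with largest absolute value.
\end{proof}

We turn to step c. For each chart $U$, multiply $s_j$ and $\lambda_j$ by a smooth cutoff function that equals one near $\overline U$ and is supported in $V$. This gives a finite set $\mathcal X$ of smooth functions on $\R^n$. Let $B=\frac12\sum_{\chi\in\mathcal X}\max_{C_0}\|\nabla^2\chi\|$, where the norm is the operator norm. For $0<\eps\le1$, define:
\[
\omega(t)=\sqrt{t^2+\eps},\qquad\Phi_\eps=(1+B)\,\Phi_0+\sum_{\chi\in\mathcal X}\omega\circ\chi .
\]
Then $0\le\Phi_\eps\le A$ on $C_0$, for a constant $A$ independent of $\eps$.

\begin{proposition}\label{prop:gain}
The following holds for all sufficiently small $\eps>0$ and all $k$. For every $\x\in\oN^{k+1}(C_0)$ with $f(\x)\le-\eps$, there is a vector $\uu$ with $\x\pm\uu\in\oN^k(C_0)$ and $\Delta_\uu\Phi_\eps(\x)\ge c\eps^{3/2}$.
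\end{proposition}
\begin{proof}
Suppose that $\x\pm\uu\in C_0$. Then $\chi(\x\pm\uu)$ differs from $\chi(\x)\pm\nabla\chi(\x)^\top\uu$ by at most $\frac12\max_{C_0}\|\nabla^2\chi\|\,\|\uu\|^2$. Since $\omega$ is $1$-Lipschitz, the choice of $B$ gives:
\begin{equation}\label{eq:second}
\Delta_\uu\Phi_\eps(\x)\ge\|\uu\|^2+\sum_{\chi\in\mathcal X}\Delta_{\nabla\chi(\x)^\top\uu}\,\omega\big(\chi(\x)\big).
\end{equation}
All terms on the right are nonnegative, because $\omega$ is convex.

Take a witness for $\x$. By Lemma~\ref{lem:round}, we have $\x\pm\uu_i\in\oN^k(C_0)$ for all $i$. If $\|\uu_i\|>\eps^{3/4}$ for some $i$, then the first term of~\eqref{eq:second} suffices.

Otherwise, let $a$, $i$ and $\chi$ be given by Lemma~\ref{lem:thin}, and put $\tau=ca$ with the constant $c$ of that lemma. By convexity, $\Delta_t\,\omega(\chi(\x))$ is nondecreasing in $|t|$. Hence $\Delta_{\uu_i}\Phi_\eps(\x)\ge\Delta_\tau\omega(\chi(\x))$. Every $t$ within distance $\tau$ of $\chi(\x)$ satisfies $t^2+\eps\le Ca$, and thus:
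\[
\omega''(t)=\frac{\eps}{(t^2+\eps)^{3/2}}\ge\frac{c\,\eps}{a^{3/2}} .
\]
We conclude that $\Delta_\tau\omega(\chi(\x))\ge\frac12\tau^2\cdot c\eps a^{-3/2}\ge c\eps\sqrt a\ge c\eps^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The bound for $\oN$ follows from Proposition~\ref{prop:gain} and Lemma~\ref{lem:rate} with $\alpha=3/2$. The bound for $\oM$ follows from Lemma~\ref{lem:EB} and Theorem~\ref{thm:EB}(i).

Now assume regularity on all of $S$. We may then choose charts that cover $S$ and do not depend on $f$, and~\eqref{eq:cover} holds without the condition $f(\x)\le0$. The functions $\lambda_j$ depend linearly on $\nabla f$. All constants above, including the thresholds for $\eps$, can therefore be chosen uniformly over $\|\nabla f\|=1$. The supremum of $\err_k(\oO)$ over these $f$ is the Hausdorff distance between $\oO^k(C_0)$ and $\conv S$.
\end{proof}

\section{Proof of the lower error bound}\label{sec:lower}

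We first describe the feasible set of the instance~\eqref{eq:instance}. Write $b=(b_1,b_2)$ and $w=(w_1,w_2)$.

\begin{lemma}\label{lem:instance}
The instance~\eqref{eq:instance} is regular at every point of $S$. It has $\fmin=0$, and $\conv S$ contains $\{0\}\times[-1,1]^2\times[-1,0]$.
\end{lemma}
\begin{proof}
The two equations have four solutions. One is $b=0$, with $\rho=0$. The other three are $(\frac12,0)$ and $(-\frac14,\pm\frac{\sqrt3}4)$. We call these \emph{outer}; they have $\rho=1$ and average to zero. The fibers of $S$ over the solutions are:
\begin{align*}
&\{w\in[0,1]^2,\ -1\le y\le-\tfrac12w_1w_2\}&&\text{for }b=0,\\
&\{w\in[-1,1]^2,\ -1\le y\le0\}&&\text{for outer }b.
\end{align*}
This gives the last two claims.

The Jacobian determinant of the equations with respect to $b$ is $4\rho-1\ne0$, so their gradients span the $b$-coordinates. It remains to consider the active inequalities as functions of $(w,y)$. Over $b=0$, they are among $w_i\ge0$, $w_i\le1$, $y\ge-1$ and $y\le-\frac12w_1w_2$. The last two are never active together, as $w_1w_2\le1$. Over an outer $b$, they are among $\pm w_i\le1$, $y\ge-1$ and $y\le0$. In each case, at most one active inequality involves only $w_1$, at most one involves only $w_2$, and at most one involves $y$. Their gradients are independent.
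\end{proof}

The bound for $\oM_+$ needs only true probability measures, and we prove it first.

\begin{proposition}\label{prop:warm}
The instance~\eqref{eq:instance} satisfies $\err_k(\oM_+)\ge1/(k+1)$.
\end{proposition}
\begin{proof}
Let $\mathbf p_h=(0,0,0,0,h)$, and suppose that $\mathbf p_h\in\oM_+^k(C_0)$ with $0<h\le1$. Consider the probability measure with mass $1/(1+h)$ at $\mathbf p_h$, whose remaining mass is spread equally over the three points $(b,0,0,0)\in S$ with $b$ outer. It is supported on $\oM_+^k(C_0)$. The polynomial $\rho-y-\frac12w_1w_2$ has integral zero, and all other constraints hold on the support. So the measure is a witness for its mean $\mathbf p_{h/(1+h)}$ in the next round. Starting from $\mathbf p_1\in C_0$, we get $\mathbf p_{1/(k+1)}\in\oM_+^k(C_0)$.
\end{proof}

For $\oN_+$, the witness does not have to be a measure. It can claim a variance $\sigma$ tangent to a boundary of curvature $\kappa$, while its mean moves inward by only $O(\kappa\sigma^2)$. A measure spread along that boundary would move the mean by about $\kappa\sigma$. All three lower bounds for $\oN_+$ follow from one planar construction of this kind.

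For $0<r\le1/2$ and $h>0$, let:
\[
\varphi_r(t)=\begin{cases}1-\frac r2-\frac{t^2}{2r}&|t|\le r,\\ 1-|t|&r\le|t|\le1,\end{cases}
\qquad K_{r,h}=\{(t,y):|t|\le1,\ -1\le y\le h\varphi_r(t)\}.
\]
The function $\varphi_r$ is concave, its derivative is $(1/r)$-Lipschitz, and $\frac12\le\varphi_r\le1$ on $[-r,r]$. The set $K_{r,h}$ is the convex hull of the rectangle $R=[-1,1]\times[-1,0]$ and the \emph{arc} $\{(t,h\varphi_r(t)):|t|\le r\}$.

\begin{proposition}\label{prop:planar}
Let $0<h_0\le r\le1/2$ and $0<\sigma\le1/32$, with $64\sigma^2<r$. Let $\iota:\R^2\to\R^n$ be an affine map such that:
\begin{enumerate}[label=(\roman*)]
\item $\iota(R)\subseteq\conv S$ and $\iota(K_{r,h_0})\subseteq C_0$;
\item each $g\in\mg$ satisfies $g(\iota(t,y))=p(t)-\mu y$ for a polynomial $p$ and a constant $\mu\ge0$, with $p(t)-\mu h_0+\frac\sigma2p''\ge0$ for $|t|\le r$.
\end{enumerate}
Then $\iota(K_{r,h_k})\subseteq\oN_+^k(C_0)$ for all $k$, where $h_k=h_0(1-64\sigma^2/r)^k$.
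\end{proposition}
\begin{proof}
We use induction on $k$. Assume the claim for $k$, and put:
\[
h=h_k,\qquad K=K_{r,h},\qquad\kappa=h/r\le1,\qquad\eta=64\kappa\sigma^2\le1/16 .
\]
Fix $|t_0|\le r$. Let $\z=(t_0,h\varphi_r(t_0))$ be the corresponding point of the arc, let $\dd=(1,h\varphi_r'(t_0))$ be its tangent vector, and let $\oo=\z-\frac12\ee_2$. We define a pseudo-expectation on the plane by:
\[
E_0(q)=(1-\eta)\,q(\z)+\eta\,q(\oo)+\frac\sigma2\,\partial_\dd^2q .
\]
Its mean is $\z-32\kappa\sigma^2\ee_2\in K$, and it is nonnegative on squares of affine functions.

\begin{fact}\label{fact:slope}
Let $\ell$ be affine and nonnegative on $K$. Put $\alpha=\ell(\z)$, $\beta=\ell(\oo)$ and $\theta=\partial_\dd\ell$. Then $0\le\alpha\le2\beta$ and $|\theta|\le\max\{4\alpha,\,2\sqrt{\kappa\alpha\beta}\}$.
\end{fact}
\begin{proof}
The points $\z$ and $\z-\ee_2$ lie in $K$, and $\ell(\z-\ee_2)=2\beta-\alpha$. This gives the first claim.

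For $|\tau|\le1/2$, the upper boundary point of $K$ over $t_0+\tau$ is $\z+\tau\dd-\xi\ee_2$, with $0\le\xi\le\kappa\tau^2/2$. Evaluating $\ell$ there gives:
\[
0\le\alpha+\theta\tau+2(\beta-\alpha)\xi\le\alpha+\theta\tau+\kappa\beta\tau^2 .
\]
We choose the sign of $\tau$ opposite to that of $\theta$. If $\alpha=0$, letting $\tau\to0$ shows that $\theta=0$. If $\kappa\beta\le4\alpha$, then $|\tau|=1/2$ gives $|\theta|\le4\alpha$. If $\kappa\beta>4\alpha>0$, then $|\tau|=\sqrt{\alpha/(\kappa\beta)}<1/2$ gives $|\theta|\le2\sqrt{\kappa\alpha\beta}$.
\end{proof}

\begin{fact}\label{fact:prod}
If $\ell_1,\ell_2$ are affine and nonnegative on $K$, then $E_0(\ell_1\ell_2)\ge0$.
\end{fact}
\begin{proof}
In the notation of Fact~\ref{fact:slope}, we have $E_0(\ell_1\ell_2)=(1-\eta)\alpha_1\alpha_2+\eta\beta_1\beta_2+\sigma\theta_1\theta_2$. We multiply the bounds for $|\theta_1|$ and $|\theta_2|$, using $\alpha_i\le\sqrt{2\alpha_i\beta_i}$ in the mixed cases and $4\kappa\le8\sqrt{2\kappa}$ in the case of two square roots. This yields:
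\[
\sigma|\theta_1\theta_2|\le\max\Big\{16\sigma\alpha_1\alpha_2,\ 8\sigma\sqrt{2\kappa\,\alpha_1\alpha_2\beta_1\beta_2}\Big\}\le\tfrac12\alpha_1\alpha_2+64\kappa\sigma^2\beta_1\beta_2 ,
\]
by $\sigma\le1/32$ and the AM--GM inequality. As $\eta=64\kappa\sigma^2\le1/2$, the fact follows.
\end{proof}

\begin{fact}\label{fact:g}
We have $E_0(g\circ\iota)\ge0$ for all $g\in\mg$.
\end{fact}
\begin{proof}
Both $\z$ and $\oo$ have first coordinate $t_0$ and second coordinate at most $h_0$. So $E_0(g\circ\iota)\ge p(t_0)-\mu h_0+\frac\sigma2p''$, which is nonnegative by (ii).
\end{proof}

By the induction hypothesis, every $\ell\in\mathcal L(\oN_+^k(C_0))$ satisfies $\ell\circ\iota\ge0$ on $K$. Facts~\ref{fact:prod} and~\ref{fact:g} thus show that $q\mapsto E_0(q\circ\iota)$ is a witness for:
\[
\iota\big(t_0,\ h\varphi_r(t_0)-32\kappa\sigma^2\big)\in\oN_+^{k+1}(C_0).
\]
Since $\varphi_r(t_0)\ge1/2$, the second coordinate is at least $h_{k+1}\varphi_r(t_0)$. The set $\oN_+^{k+1}(C_0)$ is convex and contains $\iota(R)$. It therefore contains the image of the arc of $K_{r,h_{k+1}}$, and hence all of $\iota(K_{r,h_{k+1}})$.
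\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:instance} and Proposition~\ref{prop:warm}, only the bound for $\oN_+$ remains. Given $k\ge1$, set:
\[
r=\frac1{22\,k^{1/3}},\qquad h_0=r^2,\qquad\sigma=9r^2,\qquad\iota(t,y)=\Big(0,\ 0,\ \frac{r+t}2,\ \frac{r-t}2,\ y\Big).
\]
Then $\sigma\le1/32$ and $64\sigma^2/r=5184\,r^3\le1/(2k)$. Condition (i) of Proposition~\ref{prop:planar} holds by Lemma~\ref{lem:instance}.

For condition (ii), note that the two equations of~\eqref{eq:instance} vanish identically on the image of $\iota$. The four inequalities become:
\[
\frac{r+t}2,\qquad\frac{r-t}2,\qquad1-y,\qquad\frac{t^2-r^2}8-y .
\]
The condition is clear for the first three. For the last one, we have $\frac18(t^2-r^2)-h_0+\frac18\sigma=\frac18t^2\ge0$.

By Bernoulli's inequality, $h_k\ge r^2/2$. Considering the top point of $K_{r,h_k}$, we obtain:
\[
\err_k(\oN_+)\ge h_k\varphi_r(0)\ge\frac{r^2}2\cdot\frac{43}{44}\ge\frac1{1000\,k^{2/3}}.\qedhere
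\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EB}(ii)]
Let $C_0=[-1,1]^2$, $f=-y$ and $\mg=\{(t-a)^2-y:|a|\le1\}$. Then $S=R$ and $v(t,y)=\max\{y,0\}$ on $C_0$, so~\eqref{eq:EB} holds with $\Gamma=L=1$. Proposition~\ref{prop:planar} applies with $\iota$ the identity, $r=1/2$ and $h_0=\sigma=1/(32\sqrt k)$. It gives:
\[
\err_k(\oN_+)\ge\frac34\,\sigma\Big(1-\frac1{8k}\Big)^k\ge\frac{21}{32}\,\sigma\ge\frac1{50\sqrt k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(ii)]
Let $r=h_0=1/2$, and consider the instance:
\[
C_0=K_{r,h_0},\qquad\mg=\big\{(t-a)^2-2\delta:|a|\le1-\sqrt{2\delta}\big\}.
\]
It has $D\le3$, and we may take $\nu=1$ and $\Lambda=4$. Its feasible set is $S=\{-1,1\}\times[-1,0]$, so $\conv S=R$. Every point of $S_\delta$ satisfies $|t|\ge1-\sqrt{2\delta}+\sqrt\delta\ge1-\frac12\sqrt\delta$. Therefore:
\begin{equation}\label{eq:low}
y\le\tfrac14\sqrt\delta\quad\text{on }\conv S_\delta .
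\end{equation}

Proposition~\ref{prop:planar} applies with $\iota$ the identity and $\sigma=2\delta$. So $\oN_+^k(C_0)$ contains a point with $y=\frac38(1-512\delta^2)^k\ge\frac38e^{-1024k\delta^2}$. By~\eqref{eq:low}, this point can lie in $\conv S_\delta$ only if $1024\,k\delta^2\ge\frac12\log(1/\delta)$.

For $\oM_+$, suppose that $K_{r,h}\subseteq\oM_+^k(C_0)$, and let $|t_0|\le1/2$. Take the uniform measure on the two upper boundary points of $K_{r,h}$ over $t_0\pm\sqrt{2\delta}$. The constraint with parameter $a$ has integral $(t_0-a)^2\ge0$, so this measure is a witness. Its mean has first coordinate $t_0$, and second coordinate at least $h\varphi_r(t_0)-2h\delta\ge h(1-4\delta)\varphi_r(t_0)$. By convexity, $K_{r,h(1-4\delta)}\subseteq\oM_+^{k+1}(C_0)$. So $\oM_+^k(C_0)$ contains a point with $y=\frac38(1-4\delta)^k\ge\frac38e^{-8k\delta}$. By~\eqref{eq:low}, this point can lie in $\conv S_\delta$ only if $8k\delta\ge\frac12\log(1/\delta)$.
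\end{proof}

\section{Discussion}\label{sec:discussion}

Table~\ref{tab:rates} collects our results. In each entry, the upper bound holds for the weaker of the two operators and the lower bound holds for the stronger one.

\begin{table}[h]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcc}
 & $\oN,\ \oN_+$ & $\oM,\ \oM_+$\\ \hline
error, regular instances & $\Theta(k^{-2/3})$ & $\Theta(k^{-1})$\\
error, linear error bound & $\Theta(k^{-1/2})$ & $\Theta(k^{-1})$\\
rounds for tolerance $\delta$ & $\Theta(\delta^{-2}\log(1/\delta))$ & $\Theta(\delta^{-1}\log(1/\delta))$\\ \hline
\end{tabular}
\medskip
\caption{Worst-case behavior of successive convex relaxations. In the last two rows, infinitely many constraints are allowed.}
\label{tab:rates}
\end{table}

\noindent\textbf{Finitely many degenerate constraints.}
The instance of Theorem~\ref{thm:EB}(ii) has infinitely many constraints, while Theorem~\ref{thm:upper} requires independent gradients. We do not know the optimal exponent of the rank-two operators for finite systems over a polytope that only satisfy a linear error bound. By our results, it lies between $1/2$ and $2/3$. Without independence, the multipliers $\lambda_j$ need not be smooth functions of the point, and the potential $\Phi_\eps$ would have to be replaced.

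\medskip\noindent\textbf{Strict complementarity.}
At the origin of the instance~\eqref{eq:instance}, the constraints $w_i+2\rho\ge0$ are active with zero multipliers. Our witnesses for $\oN_+$ make use of this. The proof of Theorem~\ref{thm:upper} for $\oN$ never uses $Y\succeq0$, so it is possible that $\oN_+$ has a better exponent under strict complementarity.

\medskip\noindent\textbf{The cost of a round.}
We have counted rounds of the exact operators, each of which imposes infinitely many linear conditions on the witness. The lower bounds remain valid when only some of these conditions are used, as in the discretized methods of~\cite{KT2,TX}. It is open how few conditions per round suffice to retain the rates of Theorem~\ref{thm:upper}, and how the constants in that theorem grow with the dimension.

\end{document}
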